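\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\bs{\backslash}
\newcommand\liea{\mathfrak{a}}
\newcommand\lieb{\mathfrak{b}}
\newcommand\lieg{\mathfrak{g}}
\newcommand\lieh{\mathfrak{h}}
\newcommand\liek{\mathfrak{k}}
\newcommand\lien{\mathfrak{n}}
\newcommand\liep{\mathfrak{p}}
\newcommand\Cic{C_{\mathrm{c}}^{\infty}}
\newcommand\norm[1]{\left\Vert #1\right\Vert}
\newcommand\ip[2]{\left\langle #1,#2\right\rangle}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Stab}{Stab}
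\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[A short proof of the degenerate lift]{Quantum limits on locally symmetric spaces: a short proof of the degenerate lift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Silberman showed that a weak-$*$ limit of measures attached to joint eigenfunctions on $\Gamma\bs G/K$ lifts to a measure on $\Gamma\bs G$ invariant under a non-trivial connected subgroup of the split torus. The lift is compatible with the Hecke operators, and the spectral parameters may approach the walls of the Weyl chamber. We give a short proof of this theorem. The lifted eigenfunction is obtained by applying a power of one first-order differential operator, and it is analyzed using Harish-Chandra's integral for the spherical function and the Leibniz rule. Induced representations and intertwining operators are not needed.
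\end{abstract}
\maketitle

\section{Introduction}

Silberman and Venkatesh \cite{SV} constructed an equivariant microlocal lift for eigenfunctions on locally symmetric spaces whose spectral parameters diverge in a regular direction. Silberman \cite{Sil} extended it to all directions. The difficulty in the extension is that the parameters can leave the unitary axis, and then the $L^2$ norm in the induced model is no longer the invariant one. He compares the two norms by a bound on intertwining operators. Here we prove his theorem without choosing a model. Every norm we need is a combination of derivatives of the spherical function at the identity, and the leading terms of these derivatives are insensitive to the walls and to the real part of the parameter.

\subsection{The lifting problem; statement of the result}

Let $G=NAK$ be a connected non-compact semisimple Lie group with finite center, let $\liea$ be the Lie algebra of $A$, and let $W$ be the Weyl group. For a lattice $\Gamma<G$, not necessarily uniform, put $X=\Gamma\bs G$ and $Y=X/K$. We give $X$ its invariant probability measure $dx$ and regard functions on $Y$ as $K$-invariant functions on $X$.

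Let $\psi_n\in L^2(Y)$ be unit joint eigenfunctions of the invariant differential operators on $G/K$, with Laplace eigenvalues tending to infinity. Their spectral parameters $\nu_n\in\liea_\C^*$ then satisfy $\norm{\nu_n}\to\infty$, and we set $\tilde\nu_n=\nu_n/\norm{\nu_n}$. The problem of Quantum Unique Ergodicity \cite{RS,SV} concerns the weak-$*$ limits of the measures
\[
\bar\mu_n(g)=\int_X g\,|\psi_n|^2\,dx\qquad(g\in\Cic(Y)).
\]
To study such a limit by the method of Lindenstrauss \cite{Lin2}, one first lifts it to $X$, in a way that gains invariance and keeps the Hecke eigenvalues. The following theorem does this.

\begin{thm}[{\cite[Thm.\ 1]{Sil}}]\label{thm:main}
Suppose that $\bar\mu_n\to\bar\mu_\infty$ weak-$*$. Then $\bar\mu_\infty$ is the projection of a positive measure $\sigma_\infty$ on $X$ which is invariant under a non-trivial connected subgroup $A_1\subset A$.

More precisely, along a subsequence $\tilde\nu_n$ tends to some $\tilde\nu_\infty\in i\liea^*$, and there are finite complex measures $\mu_n$ on $X$ and unit vectors $\tilde\psi_n\in L^2(X)$ with the following properties.
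\begin{enumerate}
\item\label{it:lift} \emph{(Lift)} $\mu_n(g)=\bar\mu_n(g)$ for all $g\in\Cic(Y)$.
\item\label{it:pos} Write $\sigma_n=|\tilde\psi_n|^2dx$.
\begin{enumerate}
\item \emph{(Positivity)} The $\sigma_n$ have a weak-$*$ limit $\sigma_\infty$, which is positive and of mass at most $1$.
\item \emph{(Consistency)} $\sigma_n(g)-\mu_n(g)\to0$ for all $g\in\Cic(X)$.
\end{enumerate}
\item\label{it:inv} \emph{(Invariance)} Let $A_1$ be the group of fixed points of $W_1=\Stab_W(\tilde\nu_\infty)$ in $A$. Then $\sigma_\infty=\lim\mu_n$ is invariant under $A_1Z_K(A_1)$.
\item\label{it:equiv} \emph{(Equivariance)} $\tilde\psi_n$ lies in the irreducible subrepresentation of $L^2(X)$ generated by $\psi_n$. Hence, if a bounded operator commuting with $G$ has $\psi_n$ as an eigenvector, it also has $\tilde\psi_n$ as an eigenvector, with the same eigenvalue.
\end{enumerate}
\end{thm}

The parameter $\nu_n$ is defined up to $W$ and any choice is allowed, so $\tilde\nu_\infty$ may be taken in the closed positive chamber. In \cite{Sil} the $\mu_n$ are functionals on $K$-finite test functions; that restriction is not needed here. When $G$ has several simple factors one may also normalize $\nu_n$ separately on each. We prove that version in Section \ref{sub:factors}.

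\subsection{Outline of the proof}

Write $\tilde\nu_\infty=i\xi$, view $\xi\in\liea$ as a vector field on $X$, and put $h_n=\norm{\nu_n}^{-1}$. We take
\[
\tilde\psi_n=\frac{(1-ih_n\xi)^m\psi_n}{\norm{(1-ih_n\xi)^m\psi_n}},
\]
with $m$ growing slowly with $n$. Equivariance and $Z_K(A_1)$-invariance can be read off from this formula.

In the state $\psi_n$ the operators $-ih_nZ$, $Z\in\lieg$, behave asymptotically like the coordinates of a uniformly random point of the orbit $\Ad(K)\xi$ (Proposition \ref{prop:limit}). On this orbit the symbol of $1-ih_n\xi$ peaks only at $\xi$. Therefore $\tilde\psi_n$ is an approximate eigenvector of all these operators at once (Lemma \ref{lem:local}). We then commute a test function with two operators. Commuting it with $(1-ih_n\xi)^m$ gives consistency, and commuting it with a central element of the enveloping algebra gives $A_1$-invariance.

\subsection{Relation to earlier work}

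Lifts by representation theory go back to Zelditch \cite{Zel}, Wolpert \cite{Wol} and Lindenstrauss \cite{Lin1}; see \cite{BO} for vector bundles. Our power of $1-ih_n\xi$ plays the part of Wolpert's Fej\'er kernel, and of the square roots of approximate identities in \cite{SV,Sil}. The pseudodifferential lift of Anantharaman and Silberman \cite{AS} gives invariant limits for compact $Y$ in every direction, but does not supply the vectors $\tilde\psi_n$.

Several ideas below are borrowed. Approximate joint eigenvectors of $\lieg$ are the microlocalized vectors of Nelson and Venkatesh \cite{NV}, and Nelson \cite[\S4]{Nel} describes microlocal lifts by a polynomial localization condition like \eqref{eq:local}. The principle that localization leads to invariance under a centralizer is present in those works. The use of central elements and gradients of invariant polynomials comes from \cite{SV}. Lemma \ref{lem:grad} is known, in forms appearing in \cite{AS,Sil}, and we include a proof. Proposition \ref{prop:limit} is an infinitesimal form of the classical contraction of $G$ to its Cartan motion group (cf.\ \cite{DR}).

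What this note adds is the explicit choice of $\tilde\psi_n$ and the observation that Proposition \ref{prop:limit} is the only estimate required. The bound on intertwining operators \cite[Thm.\ 2]{Sil} is neither used nor reproved. With it go the Knapp--Stein theory, Arthur's rationality theorem and the description of unitary spherical representations by Hermitian forms. The analysis of lower-order terms of central elements also disappears. Beyond basic structure theory we quote only the textbook Facts \ref{fact:chev} and \ref{fact:sph}.

\section{Notation and preliminaries}

\subsection{Structure theory}

Let $\lieg=\liek\oplus\liep=\lien\oplus\liea\oplus\liek$ be the Cartan and Iwasawa decompositions, and let $\rho$ be the half-sum of the positive restricted roots, counted with multiplicity. Define $H_0\colon G\to\liea$ by $y\in N\exp(H_0(y))K$. We abbreviate $\Ad(k)Z$ to $kZ$, and $dk$ is the Haar probability measure on $K$.

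The Killing form $B$ is positive definite on $\liep$, and $\lien\oplus\liek$ is $B$-orthogonal to $\liea$. We use $B$ to identify $\liea^*$ with $\liea$, and to define gradients: $B(\nabla P(\eta),Z)=dP_\eta(Z)$. Given $\xi\in\liea$, let $\liea_1$ be the subspace of $\liea$ fixed by $W_1=\Stab_W(\xi)$. Then $A_1=\exp\liea_1$ is connected, and $\xi\in\liea_1$.

\subsection{Invariant polynomials}

Extend $\liea$ to a Cartan subalgebra $\lieh=\liea\oplus\lieb$ with $\lieb\subset\liek$, and let $W_\C$ be the Weyl group of $(\lieg_\C,\lieh_\C)$. The roots are real on $\liea\oplus i\lieb$, and the restriction of a root to $\liea$ is a restricted root or zero.

\begin{fact}[{Chevalley; \cite[Lem.\ 10.3B and \S23.1]{Hum}}]\label{fact:chev}
The stabilizer in $W_\C$ of a point of $\liea\oplus i\lieb$ is generated by the reflections in the roots vanishing at that point. Every $W_\C$-invariant polynomial on $\lieh_\C$ extends to a polynomial on $\lieg_\C$ invariant under the adjoint group.
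\end{fact}

\begin{lem}\label{lem:grad}
For every $H\in\liea_1$ there is a real $\Ad(G)$-invariant polynomial $P$ on $\lieg$ with $\nabla P(\xi)=H$.
\end{lem}

\begin{proof}
A restricted root vanishing at $\xi$ has its reflection in $W_1$, so it vanishes at $H$. Hence the same holds for roots of $\lieh_\C$, and the stabilizer of $\xi$ in $W_\C$ fixes $H$. Thus $w\xi\mapsto wH$ is a well-defined map on the finite set $W_\C\xi$. By interpolation there is a polynomial $q$ on $\lieh_\C$ with $\nabla q(w\xi)=wH$ for all $w\in W_\C$. Averaging over $W_\C$ preserves this property, so we may assume that $q$ is the restriction of an invariant polynomial $P$ on $\lieg_\C$. The group $\exp(\ad\lieh_\C)$ fixes $\xi$ and hence fixes $\nabla P(\xi)$. So $\nabla P(\xi)$ lies in $\lieh_\C$ and equals $\nabla q(\xi)=H$. Now restrict $P$ to $\lieg$ and take the real part.
\end{proof}

\begin{example}
For $G=\mathrm{SL}_r(\R)$, the space $\liea_1$ consists of the traceless diagonal matrices of the form $H=f'(\xi)$ with $f\in\R[t]$. One can take $P(\eta)=2r\tr f(\eta)$.
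\end{example}

\subsection{Spherical functions}

\begin{fact}[{\cite[Ch.\ IV, Prop.\ 2.4, Thm.\ 4.3, Lem.\ 4.4, Thm.\ 8.1]{Hel}}]\label{fact:sph}
A joint eigenfunction $\psi$ on $G/K$ with parameter $\nu$ satisfies
\[
\int_K\psi(xky)\,dk=\varphi_\nu(y)\psi(x),\qquad\text{where}\quad
\varphi_\nu(y)=\int_Ke^{(\nu+\rho)(H_0(ky))}\,dk .
\]
If $\varphi_\nu$ is bounded, then $\Re\nu$ lies in the convex hull of $W\rho$.
\end{fact}

Let $R$ be the right regular representation on $L^2(X)$, whose inner product we take linear in the first variable. Let $\pr=\int_KR(k)\,dk$ be the orthogonal projection onto $L^2(Y)$, and let $V_n$ be the closed span of $R(G)\psi_n$. Fact \ref{fact:sph} says that $\pr R(y)\psi_n=\varphi_{\nu_n}(y)\psi_n$. Consequently
\begin{equation}\label{eq:sph}
\ip{R(y)\psi_n}{\psi_n}=\varphi_{\nu_n}(y),\qquad
\pr v=\ip{v}{\psi_n}\psi_n\quad(v\in V_n).
\end{equation}
This has three standard consequences.

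First, $|\varphi_{\nu_n}|\le1$, so the $\Re\nu_n$ are bounded. Every limit point of $\tilde\nu_n$ is therefore an imaginary unit vector.

Second, $V_n$ is irreducible. Indeed, in an invariant orthogonal splitting of $V_n$ both components of $\psi_n$ are $K$-fixed, hence multiples of $\psi_n$. So one summand contains the cyclic vector $\psi_n$.

Third, $\psi_n$ is a smooth vector, since $\psi_n=R(f)\psi_n$ for any left $K$-invariant $f\in\Cic(G)$ with $\int f\varphi_{\nu_n}=1$. In particular all its derivatives lie in $V_n$.

From now on all operators act on the smooth vectors of $L^2(X)$. On this space each $Z\in\lieg$ acts as a skew-symmetric vector field, and each $g\in\Cic(X)$ acts by multiplication.

\section{The spherical function at the scale of the wavelength}

Pass to a subsequence on which $\tilde\nu_n\to\tilde\nu_\infty=i\xi$, and set $h_n=\norm{\nu_n}^{-1}$. Then
\begin{equation}\label{eq:scale}
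h_n\to0,\qquad h_n\nu_n\to i\xi,\qquad 0\ne\xi\in\liea .
\end{equation}
For $Z\in\lieg$ let $\hat Z=-ih_nZ$. This is a symmetric operator, whose dependence on $n$ we suppress.

Let $T$ be the complexified tensor algebra of $\lieg$. To a \emph{word} $p=Z_1\otimes\dots\otimes Z_d$, with $Z_j\in\lieg$, we attach an operator and a polynomial function on $\lieg$:
\[
\hat p=\hat Z_1\cdots\hat Z_d,\qquad p(\eta)=\prod_{j=1}^dB(Z_j,\eta).
\]
Both assignments extend to algebra homomorphisms on $T$. Let $p\mapsto p^*$ be the conjugate-linear involution of $T$ which reverses words. The operator attached to $p^*$ is the formal adjoint of $\hat p$, and $p^*(\eta)=\overline{p(\eta)}$.

\begin{prop}\label{prop:limit}
For every $p\in T$, as $n\to\infty$,
\[
\ip{\hat p\psi_n}{\psi_n}\to\int_Kp(k\xi)\,dk
\qquad\text{and}\qquad
\norm{\hat p\psi_n}^2\to\int_K|p(k\xi)|^2\,dk .
\]
\end{prop}

\begin{proof}
The second limit is the first one applied to $p^*\otimes p$. For the first we may assume $p=Z_1\otimes\dots\otimes Z_d$. Put $F_k(t)=H_0\bigl(k\exp(t_1Z_1)\cdots\exp(t_dZ_d)\bigr)$. Then $F_k(0)=0$, and $\partial_jF_k(0)$ is the Iwasawa $\liea$-component of $kZ_j$. By \eqref{eq:sph} and the integral formula for $\varphi_\nu$,
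\[
\ip{\hat p\psi_n}{\psi_n}=(-ih_n)^d\int_K\partial_1\cdots\partial_d\Big|_{t=0}e^{(\nu_n+\rho)(F_k(t))}\,dk .
\]
By the chain rule the integrand equals
\[
\prod_{j=1}^d(\nu_n+\rho)\bigl(\partial_jF_k(0)\bigr)+O\bigl((1+\norm{\nu_n})^{d-1}\bigr),
\]
uniformly in $k$. By \eqref{eq:scale} the error term contributes $O(h_n)$, while
\[
-ih_n(\nu_n+\rho)\bigl(\partial_jF_k(0)\bigr)\to B(kZ_j,\xi)=B(Z_j,k^{-1}\xi)
\]
uniformly in $k$. Replacing $k$ by $k^{-1}$ gives the claim.
\end{proof}

\section{The lift}

We now prove Theorem \ref{thm:main}.

\subsection{Construction and localization}

Let $E=1+\hat\xi$, the symmetric operator attached to $1+\xi\in T$. The corresponding function on the orbit of $\xi$ is
\[
\omega(k)=1+B(\xi,k\xi).
\]
By Cauchy--Schwarz in $\liep$ we have $|\omega(k)|\le1+B(\xi,\xi)$, with equality exactly when $k\xi=\xi$.

For $m\ge0$ put $c_{n,m}=\norm{E^m\psi_n}$. By Proposition \ref{prop:limit}, $c_{n,m}^2\to\int_K\omega^{2m}dk>0$ as $n\to\infty$. So for each $m$ the following definition makes sense for all large $n$.

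\begin{defn}
Set $u_{n,m}=c_{n,m}^{-1}E^m\psi_n$, and define measures on $X$ by
\[
\sigma_{n,m}(g)=\ip{gu_{n,m}}{u_{n,m}},\qquad
\mu_{n,m}(g)=c_{n,m}^{-2}\ip{gE^{2m}\psi_n}{\psi_n}.
\]
\end{defn}

The measure $\mu_{n,m}$ is an exact lift of $\bar\mu_n$. Indeed, \eqref{eq:sph} and the symmetry of $E$ give $\pr E^{2m}\psi_n=c_{n,m}^2\psi_n$. If $g\in\Cic(Y)$ then $\bar g\psi_n$ is $K$-fixed, and so
\begin{equation}\label{eq:lift}
\mu_{n,m}(g)=c_{n,m}^{-2}\ip{\pr E^{2m}\psi_n}{\bar g\psi_n}=\bar\mu_n(g).
\end{equation}

\begin{lem}\label{lem:local}
For every $p\in T$ we have $\displaystyle\lim_{m\to\infty}\lim_{n\to\infty}\norm{(\hat p-p(\xi))u_{n,m}}=0$.
\end{lem}

\begin{proof}
By Proposition \ref{prop:limit},
\[
\lim_{n\to\infty}\norm{(\hat p-p(\xi))u_{n,m}}^2
=\frac{\int_K|p(k\xi)-p(\xi)|^2\,\omega(k)^{2m}\,dk}{\int_K\omega(k)^{2m}\,dk}.
\]
As $m\to\infty$, the probability measures proportional to $\omega^{2m}dk$ concentrate near the set where $|\omega|$ is maximal. On that set $k\xi=\xi$, so the continuous function $p(k\xi)-p(\xi)$ vanishes there.
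\end{proof}

\subsection{The Leibniz rule; consistency and positivity}

For $g\in\Cic(X)$, the commutator $[\hat Z,g]$ is multiplication by $-ih_n(Zg)$. Also, for symmetric operators $D_1,\dots,D_d$, telescoping gives
\begin{equation}\label{eq:leibniz}
\ip{[D_1\cdots D_d,g]u}{v}=\sum_{j=1}^d\ip{[D_j,g]D_{j+1}\cdots D_du}{D_{j-1}\cdots D_1v}.
\end{equation}

\begin{lem}\label{lem:consistent}
We have $|\sigma_{n,m}(g)-\mu_{n,m}(g)|\le\epsilon_{n,m}\norm{\xi g}_\infty$ for all $g\in\Cic(X)$, where $\epsilon_{n,m}$ does not depend on $g$ and $\lim_{n\to\infty}\epsilon_{n,m}=0$ for each $m$.
\end{lem}

\begin{proof}
By \eqref{eq:leibniz} with every $D_j$ equal to $E$,
\begin{align*}
c_{n,m}^2\bigl(\sigma_{n,m}(g)-\mu_{n,m}(g)\bigr)&=\ip{[E^m,g]E^m\psi_n}{\psi_n}\\
&=-ih_n\sum_{j=1}^m\ip{(\xi g)E^{2m-j}\psi_n}{E^{j-1}\psi_n}.
\end{align*}
So we may take $\epsilon_{n,m}=h_nc_{n,m}^{-2}\sum_{j=1}^mc_{n,2m-j}\,c_{n,j-1}$, which is $O_m(h_n)$.
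\end{proof}

We now let $m$ depend on $n$. Enumerate the words in a fixed basis of $\lieg$ as $p_1,p_2,\dots$. By Lemmas \ref{lem:local} and \ref{lem:consistent}, for each $r\ge1$ we can choose first $m_r$ and then $n_r$, increasing with $r$, so that for all $n\ge n_r$,
\[
c_{n,m_r}>0,\qquad\epsilon_{n,m_r}<\frac1r,\qquad
\max_{l\le r}\norm{(\hat p_l-p_l(\xi))u_{n,m_r}}<\frac1r .
\]
For $n_r\le n<n_{r+1}$ define $\tilde\psi_n=u_{n,m_r}$ and $\mu_n=\mu_{n,m_r}$, so that $\sigma_n=\sigma_{n,m_r}$. By linearity,
\begin{equation}\label{eq:local}
\Vert(\hat p-p(\xi))\tilde\psi_n\Vert\to0\qquad\text{for all }p\in T.
\end{equation}

Claim \eqref{it:lift} is \eqref{eq:lift}. The $\sigma_n$ are probability measures, so after passing to a further subsequence they converge weak-$*$ to a positive measure $\sigma_\infty$ of mass at most $1$. Together with Lemma \ref{lem:consistent} this gives Claim \eqref{it:pos}. These two claims show that $\sigma_\infty$ projects to $\bar\mu_\infty$.

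For Claim \eqref{it:equiv}, note that $\tilde\psi_n$ is a linear combination of derivatives of $\psi_n$, so it lies in $V_n$. A bounded operator which commutes with $G$ and acts on $\psi_n$ by a scalar acts by that scalar on every translate of $\psi_n$, and hence on $V_n$.

\subsection{Invariance}

The group $Z_K(A_1)$ fixes $\xi\in\liea_1$, so it commutes with $E$. It therefore fixes each $\tilde\psi_n$ and preserves $\sigma_\infty$. The group $A_1$ is non-trivial because $\xi\ne0$. The next proposition completes the proof of Claim \eqref{it:inv}, and of the theorem.

\begin{prop}\label{prop:inv}
The measure $\sigma_\infty$ is $A_1$-invariant.
\end{prop}

\begin{proof}
Fix $g\in\Cic(X)$ and first let $p=Z_1\otimes\dots\otimes Z_d$ be a word. By \eqref{eq:leibniz},
\[
\frac{i}{h_n}\bigl\langle[\hat p,g]\tilde\psi_n,\tilde\psi_n\bigr\rangle
=\sum_{j=1}^d\bigl\langle(Z_jg)\hat Z_{j+1}\cdots\hat Z_d\tilde\psi_n,\ \hat Z_{j-1}\cdots\hat Z_1\tilde\psi_n\bigr\rangle .
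\]
By \eqref{eq:local} the right side tends to $\sum_j\sigma_\infty(Z_jg)\prod_{l\ne j}B(Z_l,\xi)$. In other words,
\begin{equation}\label{eq:grad}
\frac{i}{h_n}\bigl\langle[\hat p,g]\tilde\psi_n,\tilde\psi_n\bigr\rangle\to\sigma_\infty\bigl(\nabla p(\xi)\,g\bigr),
\end{equation}
where $\nabla p(\xi)\in\lieg$ acts on $g$ as a vector field. By linearity \eqref{eq:grad} holds for all real linear combinations of words.

Let $H\in\liea_1$ and take $P$ from Lemma \ref{lem:grad}. Let $p\in T$ be the unique sum of real symmetric tensors with $p(\eta)=P(\eta)$ for all $\eta$. Then $p^*=p$ and $p$ is $\Ad(G)$-invariant, so $\hat p$ is symmetric and commutes with $G$. The vector $\hat p\psi_n\in V_n$ is thus $K$-fixed. By \eqref{eq:sph} it equals $\lambda_n\psi_n$, where $\lambda_n=\ip{\hat p\psi_n}{\psi_n}$ is real. Since $\hat p$ commutes with $E$, also $\hat p\tilde\psi_n=\lambda_n\tilde\psi_n$. Hence
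\[
\bigl\langle[\hat p,g]\tilde\psi_n,\tilde\psi_n\bigr\rangle
=\bigl\langle g\tilde\psi_n,\hat p\tilde\psi_n\bigr\rangle-\bigl\langle g\hat p\tilde\psi_n,\tilde\psi_n\bigr\rangle=0,
\]
and \eqref{eq:grad} gives $\sigma_\infty(Hg)=0$. Applying this to the translates of $g$ shows that $t\mapsto\sigma_\infty(R(\exp tH)g)$ has zero derivative, so it is constant.
\end{proof}

\subsection{Normalizing each simple factor separately}\label{sub:factors}

Write $\lieg=\bigoplus_j\lieg^{(j)}$ as a sum of simple ideals, and decompose $\nu_n=\sum_j\nu_n^{(j)}$ accordingly. Suppose we are given positive numbers $h_n^{(j)}\to0$ with $h_n^{(j)}\nu_n^{(j)}\to i\xi^{(j)}$, where $\xi=\sum_j\xi^{(j)}\in\liea$ is non-zero. The normalization of \cite[\S5.1]{SV} is the choice $h_n^{(j)}=\Vert\nu_n^{(j)}\Vert^{-1}$. On a factor whose parameters stay bounded, any null sequence may be used, and then $\xi^{(j)}=0$.

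Theorem \ref{thm:main} remains true with $\tilde\nu_n=\sum_jh_n^{(j)}\nu_n^{(j)}$ and $\tilde\nu_\infty=i\xi$. To see this, put $\hat Z=-ih_n^{(j)}Z$ for $Z\in\lieg^{(j)}$ and extend linearly. The scale entered the proof in three places.

\begin{enumerate}
\item In Proposition \ref{prop:limit} it suffices to treat words each of whose letters lies in a simple ideal. Letters from different ideals commute. On the product of the simple factors, which is a finite cover of $G$, both $\varphi_{\nu_n}$ and the integral over $K$ factor. The computation, which did not use $\xi\neq0$, then applies to each factor.
\item In Lemma \ref{lem:consistent} we now have $[E,g]=-i\sum_jh_n^{(j)}(\xi^{(j)}g)$. Replace $h_n$ by $\max_jh_n^{(j)}$ and $\norm{\xi g}_\infty$ by $\sum_j\Vert\xi^{(j)}g\Vert_\infty$.
\item In Proposition \ref{prop:inv} we may assume $H\in\liea_1\cap\lieg^{(j)}$, since $W_1$ is the product of the stabilizers of the $\xi^{(j)}$. Applying Lemma \ref{lem:grad} to $\lieg^{(j)}$ gives an invariant $p$ with all its letters in $\lieg^{(j)}$. For this $p$, \eqref{eq:grad} holds with $h_n^{(j)}$ in place of $h_n$.
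\end{enumerate}
The rest of the argument is unchanged.

\begin{thebibliography}{99}

\bibitem{AS} N.~Anantharaman and L.~Silberman, \emph{A Haar component for quantum limits on locally symmetric spaces}, Israel J. Math. \textbf{195} (2013); arXiv:1009.4927.

\bibitem{BO} U.~Bunke and M.~Olbrich, \emph{On quantum ergodicity for vector bundles}, Acta Appl. Math. \textbf{90} (2006); arXiv:math/0411558.

\bibitem{DR} A.~H. Dooley and J.~W. Rice, \emph{On contractions of semisimple Lie groups}, Trans. Amer. Math. Soc. \textbf{289} (1985), 185--202.

\bibitem{Hel} S.~Helgason, \emph{Groups and Geometric Analysis}, Academic Press, 1984.

\bibitem{Hum} J.~E. Humphreys, \emph{Introduction to Lie Algebras and Representation Theory}, Graduate Texts in Mathematics 9, Springer, 1972.

\bibitem{Lin1} E.~Lindenstrauss, \emph{On quantum unique ergodicity for $\Gamma\bs\mathbb{H}\times\mathbb{H}$}, Internat. Math. Res. Notices (2001), no.~17, 913--933.

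\bibitem{Lin2} E.~Lindenstrauss, \emph{Invariant measures and arithmetic quantum unique ergodicity}, Ann. of Math. (2) \textbf{163} (2006), 165--219.

\bibitem{Nel} P.~D. Nelson, \emph{Quantum variance on quaternion algebras, III}, arXiv:1903.08686.

\bibitem{NV} P.~D. Nelson and A.~Venkatesh, \emph{The orbit method and analysis of automorphic forms}, Acta Math. \textbf{226} (2021), 1--209; arXiv:1805.07750.

\bibitem{RS} Z.~Rudnick and P.~Sarnak, \emph{The behaviour of eigenstates of arithmetic hyperbolic manifolds}, Comm. Math. Phys. \textbf{161} (1994), 195--213.

\bibitem{Sil} L.~Silberman, \emph{Quantum unique ergodicity on locally symmetric spaces: the degenerate lift}, Canad. Math. Bull. \textbf{58} (2015); arXiv:1104.0074 (whose numbering we follow).

\bibitem{SV} L.~Silberman and A.~Venkatesh, \emph{On quantum unique ergodicity for locally symmetric spaces}, Geom. Funct. Anal. \textbf{17} (2007), 960--998; arXiv:math/0407413.

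\bibitem{Wol} S.~A. Wolpert, \emph{Semiclassical limits for the hyperbolic plane}, Duke Math. J. \textbf{108} (2001), 449--509.

\bibitem{Zel} S.~Zelditch, \emph{Uniform distribution of eigenfunctions on compact hyperbolic surfaces}, Duke Math. J. \textbf{55} (1987), 919--941.

\end{thebibliography}

\end{document}
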